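\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\phi}{\varphi}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Hom}{\operatorname{Hom}}

\title[Decidability of modules over group rings]{Decidability of theories of modules over group rings of infinite groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a finitely generated group and $k$ a recursive algebraically closed field of characteristic zero. We prove that if $G$ has an element of infinite order, then the theory of $kG$-modules is decidable exactly when $G$ is virtually cyclic. If $k$ is not algebraic over $\Q$, the same holds for periodic groups, except possibly for infinite amenable ones whose infinite finitely generated subgroups all have finite index. Over the integers there is no exception: the theory of $\Z G$-modules is undecidable for every infinite finitely generated group $G$.
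\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The problem of determining which rings have a decidable theory of modules goes back to Szmielew's decision procedure for abelian groups \cite{Szm55}. Eklof and Fisher \cite{EF72} extended her analysis to Dedekind domains. Baur then proved that abelian groups with a distinguished subgroup have an undecidable theory \cite{Bau76}, and that for vector spaces with distinguished subspaces the dividing line lies between four subspaces and five \cite{Bau75,Bau80}.

Later work has been guided by the expectation, stated for finite-dimensional algebras as a conjecture of Prest \cite[Chapter 17]{Pre88}, that undecidability corresponds to wild representation type. See, for example, \cite{Tof97} for lattices over group rings of finite groups and \cite{PT09} for finite commutative rings. Less is known for algebras which may have few finite-dimensional modules. The earlier work closest to ours is that of Prest and Puninski \cite{PP99}, who proved undecidability for the first Weyl algebra using a construction of Klingler and Levy \cite{KL95}.

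We consider the problem for the group algebra $kG$ of an infinite finitely generated group. Some cases follow from classical results by passing to a quotient ring, for instance when $G$ maps onto $\Z^2$. Finite-dimensional quotients are of no help in general, since an infinite finitely generated simple group has only trivial finite-dimensional representations. We are not aware of an earlier result covering all torsion-free groups, all non-amenable groups or any infinite periodic group in characteristic zero.

Call a finitely generated group \textbf{exceptional} if it is infinite, periodic and amenable, and each of its finitely generated subgroups is finite or of finite index. We prove the following classification.

\begin{theorem*}
Let $k$ be a recursive algebraically closed field of characteristic zero and let $G$ be a finitely generated group which is not exceptional. If $G$ is infinite and periodic, assume that $k$ is not algebraic over $\Q$. Then the theory of $kG$-modules is decidable if and only if $G$ is virtually cyclic.
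\end{theorem*}

Over these fields, this settles the problem for all finitely generated groups with an element of infinite order. Given one transcendental scalar, it also covers all finitely generated non-amenable groups, and amenable periodic groups such as the first Grigorchuk group. We leave two cases open: exceptional groups, and infinite periodic groups over $\overline{\Q}$. For integral group rings of infinite finitely generated groups our answer is complete.

\begin{theorem*}
If $G$ is an infinite finitely generated group, then the theory of $\Z G$-modules is undecidable.
\end{theorem*}

In each undecidable case we interpret the five subspace problem. In each decidable case we reduce to the four subspace problem. So these group rings behave as Prest's conjecture would suggest.

Our interpretations pass through pairs consisting of a module over a uniserial ring and a submodule, as in \cite{Bau76}. Section \ref{secpairs} gives a version of Baur's coding which ignores certain unwanted direct summands. Over $\Z G$ the pair comes from invariants and coinvariants (Section \ref{secintegral}). Over $kG$ it consists of a generalised eigenspace of one element of $kG$ and a subspace defined by a divisibility condition. Section \ref{seccriterion} gives a criterion, valid for any algebra, for this to work. We verify the criterion using double cosets in Section \ref{secinfinite} and using a transcendental eigenvalue in Section \ref{secperiodic}. The non-amenable case depends on a theorem of Bartholdi \cite{Bar19}.

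\section{Background}

Modules are right modules unless we say otherwise. We write $X^{(I)}$ for a direct sum of copies of $X$ indexed by $I$. If $G$ is a finitely generated group, $S$ denotes a finite generating set with $1\in S=S^{-1}$. We give $\Q G$ the inner product for which $G$ is an orthonormal basis.

\subsection{Theories of modules}

The language of $R$-modules consists of $0$, $+$ and a function symbol for each element of $R$. The \textbf{theory of $R$-modules} is the set of sentences true in every $R$-module. A field is \textbf{recursive} if it is given with an enumeration making its operations computable.

For $R=kG$ it suffices to keep the symbols for elements of $k$ and of $S$. When $k$ is recursive, decidability refers to this language, so no assumption on the word problem of $G$ is needed. Our undecidability proofs use only finitely many symbols, and in this sense they apply to arbitrary fields.

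\subsection{pp-formulas and quintuples}

A \textbf{pp-formula} $\phi(v)$ is an existentially quantified finite system of homogeneous $R$-linear equations. It defines a subgroup $\phi(M)$ in every module $M$. Sums and intersections of such subgroups are again defined by pp-formulas, as are their images and preimages under multiplication by an element of $R$.

A \textbf{quintuple} $\mathbf W$ over a field $\kappa$ is a $\kappa$-vector space with five distinguished subspaces. In the next definition, either $R$ is a $k$-algebra and $\kappa=k$, or $R$ is any ring and $\kappa=\F_p$.

\begin{definition}
The ring $R$ is \textbf{pp-wild} if there are pp-formulas $\psi$, $\phi$, $\phi_1,\dots,\phi_5$ with the following properties.
\begin{enumerate}
\item For every $R$-module $M$ we have $\psi(M)\subseteq\phi_i(M)\subseteq\phi(M)$, and $\phi(M)/\psi(M)$ with the subgroups $\phi_i(M)/\psi(M)$ is a quintuple $\mathbf I(M)$ over $\kappa$.
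\item For every quintuple $\mathbf W$ over $\kappa$ there are an $R$-module $M$ and a non-empty set $I$ with $\mathbf I(M)\cong\mathbf W^{(I)}$.
\end{enumerate}
\end{definition}

The following argument is due to Baur \cite{Bau75}. We recall it to show that the multiplicity $I$ does no harm.

\begin{lemma}\label{undec}
A pp-wild ring has an undecidable theory of modules.
\end{lemma}

\begin{proof}
Call a quintuple $(W;W_1,\dots,W_5)$ special if $W=W_1\oplus W_2$, the subspace $W_3$ is the graph of an isomorphism $\iota:W_1\to W_2$, and $W_4,W_5$ are graphs of linear maps $W_1\to W_2$. This is a first order condition. Composing the last two maps with $\iota^{-1}$ gives two definable endomorphisms of $W_1$, and every pair of endomorphisms of a vector space arises in this way.

Fix a finitely presented monoid $\Pi$ on two generators with unsolvable word problem \cite{Hal49}. Given words $u,v$, we can write down a sentence about $M$ which says: if $\mathbf I(M)$ is special and its endomorphisms satisfy the defining relations of $\Pi$, then they satisfy $u=v$.

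If $u=v$ in $\Pi$, this sentence holds in all modules. Otherwise let $\mathbf W$ be the special quintuple given by the regular representation of $\kappa\Pi$. The sentence fails in any $M$ with $\mathbf I(M)\cong\mathbf W^{(I)}$ and $I\neq\emptyset$.
\end{proof}

\subsection{Two known theorems}

In the first theorem the language includes multiplication by each scalar.

\begin{theorem}[{\cite{Bau80}; see also \cite[Chapter 17]{Pre88}}]\label{four}
Over a recursive algebraically closed field, the theory of vector spaces with four distinguished subspaces is decidable.
\end{theorem}

\begin{theorem}[{\cite{Bar19}; see also \cite[Theorem A]{KrL19}}]\label{bartholdi}
If $G$ is a non-amenable group and $K$ is a field, then for some $d\geq2$ there is an embedding of left $KG$-modules $(KG)^d\to(KG)^{d-1}$.
\end{theorem}

\section{Pairs over uniserial rings}\label{secpairs}

In this section $(K,\pi)$ is either $(\Z,p)$ with $p$ prime or $(k[x],x)$ with $k$ a field. Put $\kappa=K/\pi K$ and $\Lambda=K/\pi^{13}K$. A \textbf{pair} $(V,U)$ is a $\Lambda$-module $V$ with a submodule $U$. We write $V[\pi^r]$ for the kernel of $\pi^r$ on $V$.

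Given a pair, set
\begin{align*}
D'&=(U\cap\pi V)+U[\pi],\\
D_1&=\{u\in U : \pi u\in\pi^2V\},\\
D_r&=\{u\in D_1 : \pi^ru\in\pi^{2r}V\}\qquad(2\leq r\leq6).
\end{align*}
Then $\pi D_1\subseteq D'\subseteq D_1$. Let $\Theta(V,U)$ be the quintuple over $\kappa$ formed by $D_1/D'$ and the images of $D_2,\dots,D_6$.

\begin{lemma}\label{theta}
\begin{enumerate}
\item $\Theta$ commutes with direct sums.
\item If $V[\pi]\subseteq U$, then $\Theta(V,U)=0$.
\item Every quintuple over $\kappa$ is isomorphic to some $\Theta(V,U)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. For (2), let $u\in U$ with $\pi u=\pi^2v$. Then $u-\pi v\in V[\pi]=U[\pi]$. Hence $\pi v\in U$ and $u\in D'$.

For (3), number the given quintuple as $(W_1;W_2,\dots,W_6)$, with $W_1$ the whole space. Let $U$ be a free $K/\pi^7K$-module with $U/\pi U=W_1$. For $1\leq s\leq6$ choose a free $K$-module $L_s$ and a homomorphism $\lambda_s:L_s\to U$ whose image $U_s$ maps onto $W_s$, with $U_1=U$. Define
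\[
V=\Bigl(U\oplus\bigoplus_{s=1}^6L_s\Bigr)\Big/\bigl\langle \pi^{2s}l-\pi^s\lambda_s(l) : 1\leq s\leq 6,\ l\in L_s\bigr\rangle .
\]
The $L_s$ are torsion-free, so $U$ embeds in $V$. The image of $L_s$ is killed by $\pi^{s+7}$, so $\pi^{13}V=0$.

An element $\pi^m(u+\sum_s l_s)$ of $V$ lies in $U$ exactly when $\pi^ml_s=\pi^{2s}l_s'$ in $L_s$ for suitable elements $l_s'$. It then equals $\pi^mu+\sum_s\pi^s\lambda_s(l'_s)$. The elements $l_s'$ which occur are those of $\pi^{\max(m-2s,0)}L_s$. Therefore
\[
U\cap\pi^mV=\pi^mU+\sum_{s=1}^6\pi^{\max(m-s,s)}U_s .
\]
Taking $m=1$ gives $U\cap\pi V=\pi U$. Taking $m=2r$ with $1\leq r\leq 6$ gives
\[
\pi^rU_r\subseteq U\cap\pi^{2r}V\subseteq\pi^rU_r+\pi^{r+1}U .
\]
Moreover $U[\pi^r]=\pi^{7-r}U\subseteq\pi U$. It follows that $D'=\pi U$, that $D_1=U$ and that $U_r\subseteq D_r\subseteq U_r+\pi U$. So $\Theta(V,U)$ is the given quintuple.
\end{proof}

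\begin{cor}\label{pairswild}
Suppose that two pp-formulas define a pair $(V(M),U(M))$ in every $R$-module $M$, with $K$ acting through multiplication by elements of $R$. Suppose also that for every pair $(V,U)$ there are $M$ and $I\neq\emptyset$ with
\[\Theta(V(M),U(M))\cong\Theta(V,U)^{(I)}.\]
Then $R$ is pp-wild.
\end{cor}

\begin{proof}
The groups $D'$, $D_1$ and $D_r+D'$ of $(V(M),U(M))$ are defined by pp-formulas independent of $M$. Now apply \ref{theta}(3).
\end{proof}

\section{Integral group rings}\label{secintegral}

\begin{theorem}\label{integral}
If $G$ is an infinite finitely generated group, then $\Z G$ is pp-wild. In particular, the theory of $\Z G$-modules is undecidable.
\end{theorem}

\begin{proof}
Fix a prime $p$ and let $\Lambda=\Z/p^{13}\Z$. For a $\Z G$-module $M$ put
\begin{align*}
V(M)&=\{m\in M : p^{13}m=0\text{ and } ms=m\text{ for all }s\in S\},\\
U(M)&=V(M)\cap\sum_{s\in S}M(s-1).
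\end{align*}
By \ref{pairswild} it suffices to realise every pair $(V,U)$ in this form.

Let $G$ act on functions with domain $G$ by $(h\cdot g)(y)=h(yg^{-1})$. Let $M$ be the module of all functions $G\to V$ which are constant modulo $U$. Then $V(M)$ is the group of constant functions, which we identify with $V$. Every element of $M(s-1)$ takes its values in $U$, so $U(M)\subseteq U$.

Since $G$ is infinite, the map
\[\Lambda G\to(\Lambda G)^S,\qquad r\mapsto\bigl(r(s^{-1}-1)\bigr)_{s\in S}\]
is injective. Since $\Lambda$ is self-injective, applying $\Hom_\Lambda(-,\Lambda)$ gives a surjection. Thus there are functions $h_s:G\to\Lambda$ such that $\sum_sh_s\cdot(s-1)$ is the constant function $1$. For $u\in U$, the functions $y\mapsto h_s(y)u$ belong to $M$ and show that $u\in U(M)$. Hence $U(M)=U$.
\end{proof}

\section{A criterion for wildness}\label{seccriterion}

In this section $k$ is any field and $\Lambda=k[x]/(x^{13})$. We use two standard facts, both valid in arbitrary dimension. Every $\Lambda$-module is a direct sum of cyclic modules. A family in a free $\Lambda$-module $P$ is a basis if its image is a basis of $P/xP$.

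\begin{lemma}\label{smith}
Let $\gamma:P\to P'$ be a homomorphism of free $\Lambda$-modules with $\gamma(P)\not\subseteq xP'$. Let $(V,U)$ be a pair and let $\widetilde U$ be the kernel of the induced map $V\otimes_\Lambda P\to(V/U)\otimes_\Lambda P'$. Then
\[\Theta(V\otimes_\Lambda P,\widetilde U)\cong\Theta(V,U)^{(I)}\]
for some non-empty set $I$.
\end{lemma}

\begin{proof}
Write $\gamma(P)=\bigoplus_i\Lambda y_i$, where $\Lambda y_i$ has length $13-e_i$ and $0\leq e_i\leq12$. As $P'$ is free, $y_i=x^{e_i}n_i$ for some $n_i\in P'$. The elements $x^{12}n_i=x^{12-e_i}y_i$ are linearly independent over $k$. So the $n_i$ are independent modulo $xP'$ and form part of a basis of $P'$.

Choose $c_i\in P$ with $\gamma(c_i)=y_i$. The $y_i$ are independent modulo $x\gamma(P)$, so the $c_i$ are independent modulo $xP$. Since $P=\sum_i\Lambda c_i+\ker\gamma$, we may extend the $c_i$ to a basis of $P$ by elements of $\ker\gamma$.

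In these bases, $(V\otimes P,\widetilde U)$ is the direct sum of the pairs
\[(V,\{v\in V: x^{e_i}v\in U\})\]
and of copies of $(V,V)$. By \ref{theta}(2), $\Theta$ vanishes on all these summands except those with $e_i=0$, which equal $(V,U)$. Some $e_i$ is zero because $\gamma(P)\not\subseteq xP'$.
\end{proof}

Let $R$ be a $k$-algebra and $B$ an $l\times d$ matrix over $R$. Using row vectors and column vectors respectively, we obtain a left module and a right module
\[
N_B=R^d/R^lB,\qquad T_B=R^l/BR^d .
\]
We call $B$ \textbf{injective} if the map $R^d\to R^l$ which it defines on columns is injective.

\begin{proposition}\label{criterion}
Let $R$ be a $k$-algebra and $B$ an injective matrix over $R$. Let $z\in R$ and let $C$ be the centraliser of $z$ in $R$. Assume the following.
\begin{enumerate}[(a)]
\item Left multiplication by $z$ is injective on $R$ and on $N_B$, and $zN_B\neq N_B$.
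\item Right multiplication by $z$ is injective on $T_B$.
\item Every element of the right module $R/zR$ which is killed by $z^2$ lies in the image of $C$.
\end{enumerate}
Then $R$ is pp-wild.
\end{proposition}

\begin{proof}
Write $N=N_B$ and fix $\nu\in N\setminus zN$, represented by a row $w\in R^d$. For any module $M$ we have $M\otimes_RN=M^d/M^lB$. So the condition $m\otimes\nu=0$ is expressed by the pp-formula $\exists\bar y\,(mw=\bar yB)$. Put
\begin{align*}
V(M)&=\{m\in M : mz^{13}=0\},\\
U(M)&=\{m\in V(M) : mz^i\otimes\nu=0\text{ for }0\leq i\leq 12\}.
\end{align*}
This is a pair, with $x$ acting as $z$. Given a pair $(V,U)$, we construct a module $M$ as required in \ref{pairswild}.

\smallskip
\textbf{Step 1: flatness.} Regard $R$, $C$, $R/C$ and $N$ as $k[x]$-modules, with $x$ acting as left multiplication by $z$. Then $x$ acts injectively on all four. Only $R/C$ needs comment: if $zr\in C$, then $z(zr-rz)=0$, and so $r\in C$ by (a).

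If $x$ acts injectively on a $k[x]$-module $Y$, then $\operatorname{Tor}_1^{k[x]}(k[x]/(x^i),Y)=0$ for all $i$. Hence $-\otimes_{k[x]}Y$ is exact on $\Lambda$-modules. Also $\overline Y=Y/x^{13}Y$ is free over $\Lambda$, on any lift of a basis of $Y/xY$. Unadorned tensor products of modules below are over $k[x]$.

\smallskip
\textbf{Step 2: the induced module.} Let $M_0=V\otimes R$. We claim that $V(M_0)=V\otimes C$. By Step 1 there is an exact sequence
\[
0\to V\otimes C\to M_0\to V\otimes(R/C)\to0 ,
\]
compatible with right multiplication by $z$. On $V\otimes C$ this multiplication is $x\otimes1$, so its thirteenth power vanishes. It remains to show that it is injective on $V\otimes(R/C)$.

Filtering $V$ by the submodules $x^iV$ reduces us to $V=k[x]/(x)$. In that case $V\otimes(R/C)=R/(zR+C)$. If $rz\in zR+C$, then $rz^2\in zR$, because $Cz=zC$. So $r\in zR+C$ by (c). This proves the claim.

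\smallskip
\textbf{Step 3: adjoining solutions.} Let $M_1=U\otimes R$. This is a submodule of $M_0$ with quotient $(V/U)\otimes R$. Let $E=\Hom_R(R^d,M_1)$. Define $M_1'$ to be the pushout of the evaluation map $(R^d)^{(E)}\to M_1$ along
\[B^{(E)}:(R^d)^{(E)}\to(R^l)^{(E)}.\]
As $B$ is injective, $M_1$ embeds in $M_1'$ with quotient $T_B^{(E)}$. Every row in $M_1^d$ now lies in $(M_1')^lB$, so the map $M_1\otimes_RN\to M_1'\otimes_RN$ is zero.

Let $M$ be the amalgamated sum of $M_0$ and $M_1'$ over $M_1$. Then
\[M/M_0\cong T_B^{(E)},\qquad M/M_1'\cong M_0/M_1 .\]
The first isomorphism, together with (b) and Step 2, gives
\[V(M)=V(M_0)=V\otimes C=V\otimes_\Lambda\overline C.\]

\smallskip
\textbf{Step 4: the submodule.} Let $m\in M_0$. We claim that $m\otimes\nu$ vanishes in $M\otimes_RN$ if and only if its image vanishes in
\[(M_0/M_1)\otimes_RN=(V/U)\otimes_\Lambda\overline N.\]
One implication follows by applying $M\to M/M_1'\cong M_0/M_1$. Conversely, suppose that the image vanishes. Then $m\otimes\nu\in M_0\otimes_RN$ comes from $M_1\otimes_RN$, which maps to zero in $M\otimes_RN$ by Step 3.

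Define $\gamma:\overline C\to\overline N$ by $c\mapsto c\nu$. By the claim, $\{m\in V(M): m\otimes\nu=0\}$ is the kernel of the map
\[V\otimes_\Lambda\overline C\to(V/U)\otimes_\Lambda\overline N\]
induced by $\gamma$. This kernel is a $\Lambda$-submodule, so it equals $U(M)$. The modules $\overline C$ and $\overline N$ are free and $\gamma(1)\notin x\overline N$. The proposition now follows from \ref{smith} and \ref{pairswild}.
\end{proof}

\section{Groups with an element of infinite order}\label{secinfinite}

In this section $k$ is any field of characteristic zero and $R=kG$.

\begin{proposition}\label{twocyclic}
If a group $G$ has infinite cyclic subgroups $\langle a\rangle$ and $\langle b\rangle$ with trivial intersection, then $kG$ is pp-wild.
\end{proposition}

\begin{proof}
Let $A=\langle a\rangle$. We apply \ref{criterion} to $z=a-2$ and the $1\times1$ matrix $B=(b-1)$, which is injective because $b$ has infinite order.

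The modules $R$, $N_B=k[G/\langle b\rangle]$ and $T_B=k[\langle b\rangle\backslash G]$ are permutation modules for $A$. So they are direct sums of modules of the form $kA$ and $kA/(a^m-1)$ with $m\geq1$. On each of these $a-2$ is injective. The orbit of the coset $\langle b\rangle$ gives a direct summand $kA$ of $N_B$, so $zN_B\neq N_B$. This proves (a) and (b).

For (c), write $\bar r$ for the image of $r$ in $R/zR$, so that $\overline{ar}=2\bar r$. The images of a set of representatives for $A\backslash G$ form a basis of $R/zR$. Thus, as a right $kA$-module, $R/zR$ is the direct sum of the modules $X_g=\bar g\,kA$, one for each double coset $AgA$. We treat each $X_g$ separately.

If the cosets $Aga^i$ are all distinct, then $X_g\cong kA$ and $z$ is injective on it. Otherwise take $m\geq1$ minimal such that $ga^m=a^jg$ for some $j\in\Z$. Then $X_g\cong kA/(a^m-2^j)$. If $j\neq m$, then $z$ is again injective.

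Suppose $j=m$. Since $2$ is a simple root of $y^m-2^m$, the kernel of $z^2$ on $X_g$ has dimension one. The element
\[c=\sum_{i=0}^{m-1}a^{-i}ga^i\]
commutes with $a$. Its image $\sum_{i<m}2^{-i}\bar ga^i$ is a non-zero element of $X_g$ killed by $z$, so it spans this kernel. This proves (c).
\end{proof}

\begin{proposition}\label{normalcyclic}
If a finitely generated group $G$ has an infinite cyclic normal subgroup $\langle a\rangle$ of infinite index, then $kG$ is pp-wild.
\end{proposition}

\begin{proof}
Put $Q=G/\langle a\rangle$ and
\[z=a+a^{-1}-2=a^{-1}(a-1)^2,\qquad \Delta=\sum_{s\in S}(1-s),\qquad B=(\Delta).\]
The element $z$ is central and is not a zero divisor. In particular \ref{criterion}(c) holds.

For $r\in\Q Q$ we have $2\langle r\Delta,r\rangle=\sum_{s\in S}\|r-rs\|^2$. So $r\Delta=0$ forces the coefficients of $r$ to be constant on the infinite group $Q$, and hence $r=0$. The same holds on the other side, and with $G$ in place of $Q$. Extending scalars, $\Delta$ is not a zero divisor in $kQ$ or in $kG$. In particular $B$ is injective.

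As a right module, and also as a left module, $R/zR$ has a filtration with two factors isomorphic to $kQ$. So multiplication by $\Delta$ on either side is injective on $R/zR$. If $zr=w\Delta$, it follows that $w=zw'$ for some $w'$, and then $r=w'\Delta$. Thus $z$ is injective on $N_B=R/R\Delta$, and by symmetry on $T_B=R/\Delta R$. Finally $zN_B\neq N_B$, since $z$ and $\Delta$ both lie in the augmentation ideal. So \ref{criterion} applies.
\end{proof}

\begin{theorem}\label{nonperiodic}
Let $G$ be a finitely generated group with an element of infinite order, and let $k$ be a field of characteristic zero. If $G$ is not virtually cyclic, then $kG$ is pp-wild.
\end{theorem}

\begin{proof}
Let $a$ have infinite order. By \ref{twocyclic} we may assume that every infinite cyclic subgroup meets $\langle a\rangle$ non-trivially.

Let $s\in S$. Then $sa^ms^{-1}=a^j$ for some non-zero integers $m,j$. Also $s^r\in\langle a\rangle$ for some $r\geq1$, whether or not $s$ has finite order. Hence
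\[a^{m^r}=s^ra^{m^r}s^{-r}=a^{j^r},\]
and so $j=\pm m$. Let $n$ be the product of the integers $m$ obtained as $s$ runs through $S$. Then $\langle a^n\rangle$ is normal in $G$. It has infinite index, so \ref{normalcyclic} applies.
\end{proof}

\section{Transcendental eigenvalues and periodic groups}\label{secperiodic}

In this section $G$ is finitely generated and $k$ is a field of characteristic zero containing an element $t$ transcendental over $\Q$. The role of an element of infinite order is taken by
\[f=\sum_{s\in S}s\in\Q G .\]

\begin{proposition}\label{generic}
Let $B$ be an injective matrix over $\Q G$ and let $N_0$ be the associated left $\Q G$-module $N_B$. Suppose that, for some $\nu\in N_0$, the elements $\nu,f\nu,f^2\nu,\dots$ are linearly independent over $\Q$. Then $kG$ is pp-wild.
\end{proposition}

\begin{proof}
Make $k$ a $\Q[y]$-algebra by $y\mapsto t$. It is flat, being an extension of the field $\Q(y)$. Let $Y$ be a rational vector space with an endomorphism $\theta$, regarded as a $\Q[y]$-module. Base change of the standard resolution
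\[0\to \Q[y]\otimes_\Q Y\xrightarrow{\ \theta-y\ }\Q[y]\otimes_\Q Y\to Y\to0\]
gives an exact sequence
\begin{equation}\label{charseq}
0\to k\otimes_\Q Y\xrightarrow{\ \theta-t\ }k\otimes_\Q Y\to k\otimes_{\Q[y]}Y\to0 .
\end{equation}
Its last term vanishes only if $Y$ is a torsion module.

We apply \ref{criterion} to $R=kG$, the matrix $B$ and $z=f-t$. The matrix $B$ remains injective over $R$, and $R$, $N_B$ and $T_B$ are obtained from their rational counterparts by extending scalars. So \eqref{charseq} gives all the injectivity statements in (a) and (b). It also gives $zN_B\neq N_B$, because $\nu$ is not a torsion element of $N_0$.

For (c), let $y$ act on $\Q G$ as left multiplication by $f$. By \eqref{charseq},
\[R/zR=k\otimes_{\Q[y]}\Q G .\]
Under this identification, right multiplication by $z$ is $1\otimes\delta$, where $\delta$ is the $\Q[y]$-linear map $r\mapsto rf-fr$. Since $S=S^{-1}$, the operator $\delta$ is symmetric for the inner product on $\Q G$. So $\delta^2r=0$ implies $\|\delta r\|^2=\langle\delta^2r,r\rangle=0$. By flatness,
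\[\ker(1\otimes\delta^2)=k\otimes_{\Q[y]}\ker\delta^2=k\otimes_{\Q[y]}\ker\delta .\]
Elements of $\ker\delta$ commute with $z$, so (c) holds.
\end{proof}

\begin{lemma}\label{support}
If $H$ is a subgroup of infinite index in $G$, then the elements $f^nH\in\Q[G/H]$, for $n\geq0$, are linearly independent.
\end{lemma}

\begin{proof}
The coefficients of $f$ are non-negative, so the support of $f^nH$ is the image of $S^n$ in $G/H$. These finite sets increase with $n$. They increase strictly, since otherwise one of them would be $G$-invariant.
\end{proof}

\begin{theorem}\label{subgroup}
If $G$ has an infinite finitely generated subgroup $H$ of infinite index, then $kG$ is pp-wild.
\end{theorem}

\begin{proof}
Let $h_1,\dots,h_l$ generate $H$ and let $B$ be the column with entries $h_i-1$. If $Br=0$, then the finite support of $r$ is invariant under left multiplication by $H$, and so is empty. Thus $B$ is injective. Since $N_0=\Q[G/H]$, the result follows from \ref{support} and \ref{generic}.
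\end{proof}

\begin{theorem}\label{nonamenable}
If $G$ is not amenable, then $kG$ is pp-wild.
\end{theorem}

\begin{proof}
By \ref{bartholdi} there is a $d\times(d-1)$ matrix $\overline A$ over $\F_2G$ such that $w\overline A\neq0$ for every non-zero row $w\in(\F_2G)^d$. Lift $\overline A$ to $\Z G$ and append a zero column, obtaining a $d\times d$ matrix $A$. Multiplication by $A$ is a bounded operator on columns in $\ell^1(G)^d$. Choose $j\geq1$ such that $2^j$ exceeds its norm. Then
\[B=A+2^jI_d\]
is injective over $\Q G$.

Let $\nu\in N_0$ be the class of the row $(0,\dots,0,1)$. We claim that $\nu$ has zero annihilator in $\Q G$. If $r\nu=0$ with $r\neq0$, then $(0,\dots,0,r)=wB$ for some non-zero row $w$ over $\Q G$. After multiplying by a rational number, we may assume that $w$ has entries in $\Z G$ and that its reduction $\overline w$ modulo $2$ is non-zero. The first $d-1$ entries of $wB$ vanish, so $\overline w\,\overline A=0$. This is a contradiction.

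The powers of $f$ are linearly independent, by \ref{support} with $H=1$. So the elements $f^n\nu$ are linearly independent and \ref{generic} applies.
\end{proof}

\section{Decidability for group algebras}

It remains to treat virtually cyclic groups and to assemble the results. We write $D_\infty$ for the infinite dihedral group. The next lemma is standard Clifford theory; compare \cite[Section 6.1]{Pas77}.

\begin{lemma}\label{clifford}
Let $G$ be virtually cyclic and let $k$ be algebraically closed of characteristic zero. Then $kG$ is a finite product of matrix algebras over $k$, $k[y^{\pm1}]$ and $kD_\infty$.
\end{lemma}

\begin{proof}
There is a finite normal subgroup $F$ such that $G/F$ is trivial, infinite cyclic or infinite dihedral. The group $G$ permutes the primitive central idempotents of $kF$, and the orbit sums are central in $kG$. If $e$ is one of these idempotents and $G_e$ is its stabiliser, then the corresponding factor of $kG$ is a matrix algebra over $e(kG)e=ekG_e$.

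Since $ekF\cong M_n(k)$ for some $n$, we have $ekG_e\cong M_n(E)$, where $E$ is the centraliser of $ekF$. By the Skolem--Noether theorem, $E$ is a twisted group algebra of $G_e/F$ over $k$. This group has finite index in $G/F$, so it too is trivial, infinite cyclic or infinite dihedral.

In the first two cases $E$ is $k$ or $k[y^{\pm1}]$. In the third, $E$ is generated by two homogeneous units whose squares are scalars and whose alternating products form a basis. Rescaling these units to have square $1$ shows that $E\cong kD_\infty$.
\end{proof}

\begin{proposition}\label{vcyclic}
Let $G$ be virtually cyclic and let $k$ be a recursive algebraically closed field of characteristic zero. Then the theory of $kG$-modules is decidable.
\end{proposition}

\begin{proof}
Taking eigenspaces of the two generating involutions, a $kD_\infty$-module is the same as a vector space with two decompositions
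\[W=W_1\oplus W_2=W_3\oplus W_4.\]
A $k[y^{\pm1}]$-module is encoded by a space $W=W_1\oplus W_2$ with the graphs $W_3,W_4$ of two isomorphisms $W_1\to W_2$. Both classes of systems are finitely axiomatisable within the theory in \ref{four}, and in both the module is definable from the system. So these two algebras have decidable theories of modules, as does $k$.

Decidability passes from an algebra $E$ to $M_n(E)$, because every $M_n(E)$-module has the form $X^n$ for an $E$-module $X$. It passes to finite products of algebras by the effective Feferman--Vaught theorem for finite direct products \cite{FV59}. Finally, the isomorphism in \ref{clifford} is $k$-linear and is determined by the images of the finitely many elements of $S$. It therefore translates sentences effectively.
\end{proof}

\begin{theorem}\label{main}
Let $k$ be a recursive algebraically closed field of characteristic zero and let $G$ be a finitely generated group which is not exceptional. If $G$ is infinite and periodic, assume that $k$ is not algebraic over $\Q$. The following are equivalent.
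\begin{enumerate}
\item The theory of $kG$-modules is decidable.
\item The algebra $kG$ is not pp-wild.
\item The group $G$ is virtually cyclic.
\end{enumerate}
\end{theorem}

\begin{proof}
By \ref{undec}, (1) implies (2). By \ref{vcyclic}, (3) implies (1). Suppose that $G$ is not virtually cyclic. If $G$ has an element of infinite order, then $kG$ is pp-wild by \ref{nonperiodic}. Otherwise $G$ is infinite and periodic, so $k$ contains a transcendental element. As $G$ is not exceptional, it either has an infinite finitely generated subgroup of infinite index or is non-amenable. So $kG$ is pp-wild by \ref{subgroup} or \ref{nonamenable}.
\end{proof}

\begin{cor}
Let $k$ be any recursive algebraically closed field of characteristic zero. Let $G$ be a finitely generated group which is torsion-free, linear or elementary amenable. Then the theory of $kG$-modules is decidable if and only if $G$ is virtually cyclic.
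\end{cor}

\begin{proof}
A finitely generated periodic group in any of these classes is finite. For linear groups this is the Burnside--Schur theorem, and for elementary amenable groups it is due to Chou \cite{Cho80}. So \ref{main} applies.
\end{proof}

\begin{remark}
By \ref{generic}, the exceptional case over fields with a transcendental element would follow from a positive answer to a question of Kurosh type. Does every exceptional group $G$ have a finitely presented left $\Q G$-module $N$, with $\Hom_{\Q G}(N,\Q G)=0$, on which $f$ does not act locally finitely? We have not been able to answer this.
\end{remark}

\end{document}
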